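\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\qf}{\mathrm{qf}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Disk}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{\textbf{Diameters and eigenvalues along random rays}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove laws of large numbers for the diameter and the small Laplace eigenvalues of random Heegaard splittings and random mapping tori, answering two questions of Viaggi.
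\end{abstract}

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two, and let $\mu$ be a symmetric probability measure on $\Mod(S)$ whose support is a finite generating set. Let $w_n=s_1\cdots s_n$ be the random walk with steps of law $\mu$. Gluing two copies of a fixed handlebody by $w_n$ gives the \textit{random Heegaard splitting} $H_n$ of Dunfield and Thurston \cite{DT}. Using $w_n$ as a monodromy gives the \textit{random mapping torus} $T_n$. Almost surely, both are hyperbolic for large $n$; see \cite{Maher,LMW}. A base point $o$ in Teichm\"uller space gives a third manifold, the quasifuchsian manifold $Q_n=\qf(o,w_no)$.

Viaggi \cite{Viaggi} proved that $\vol(H_n)/n$ and $\vol(T_n)/n$ converge almost surely to a constant $v>0$. He asked whether other invariants obey such laws, and specifically whether
\[
\diam/n,\qquad n^2\lambda_1,\qquad\text{and}\qquad(\log n)^2\,\sys
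\]
converge, where $\lambda_1$ is the first positive Laplace eigenvalue and $\sys$ is the systole.

Earlier work gives orders of magnitude. Feller, Sisto, and Viaggi \cite{FSV} showed that the diameter of $H_n$ is coarsely linear in $n$. Schoen's lower bound $\lambda_1\geq c/\vol^2$ \cite{Schoen} was shown to be sharp up to a constant by Baik, Gekhtman, and Hamenst\"adt \cite{BGH} for $T_n$, and by Hamenst\"adt and Viaggi \cite{HV} for $H_n$. We answer the first two questions, and treat every eigenvalue $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$.

\begin{theorem}[Laws of large numbers]\label{main}
There are positive constants $v$, $a$, and $r$, depending only on $\mu$, such that the following hold almost surely.
\begin{enumerate}
\item $\diam(H_n)/n\to a$ and $\diam(T_n)/n\to a/2$.
\item For every $k\geq1$,
\[
n^2\lambda_k(H_n)\to\frac{\pi^2k^2}{vr},\qquad
n^2\lambda_{2k-1}(T_n),\ n^2\lambda_{2k}(T_n)\to\frac{4\pi^2k^2}{vr}.
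\]
\item The Hausdorff dimension $\delta_n$ of the limit set of $Q_n$ satisfies
\[
n^2(2-\delta_n)\to\frac{\pi^2}{2vr}.
\]
\end{enumerate}
\end{theorem}

The constants $v$, $a$, and $r$ are the growth rates of volume, distance, and electrical resistance along a random doubly degenerate manifold. The order $n^{-2}$ in (3) was found by McMullen \cite{McMullen} for powers of a pseudo-Anosov map. The third question, on the systole, is not settled here; see \cite{ST} for its order of magnitude for $T_n$.

\subsubsection*{Sketch of the proof}

Extending the walk to all of $\ZZ$ determines a doubly degenerate manifold $N$. The law of $N$ is stationary, and in Section \ref{limit.section} the subadditive ergodic theorem shows that volume, distance, and resistance grow linearly along it.

To pass from $N$ to $Q_n$ we use the argument with which Bromberg, Kent, and Minsky \cite{BKM} bound skinning maps along thick rays. They move the conformal boundary along a ray and show that the region of interest lies at linearly growing depth in the convex core. The Geometric Inflexibility Theorem of Brock and Bromberg \cite{BB11} then makes the derivative of the metric there exponentially small, and they integrate. A random ray is not thick. However, its thin parts cost only a polynomial factor, which the exponential absorbs. In Section \ref{inflex.section} we conclude that the middle of $Q_n$, thin parts included, embeds almost isometrically in $N$.

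In Section \ref{proxy.section} we drill a few curves near the two ends of the word. The drilled versions of $H_n$, $T_n$, and $Q_n$ have isometric middles, and a martingale argument lets us choose the curves so that refilling them barely changes the geometry. The use of cusped manifolds glued along thrice-punctured spheres is taken from \cite{FSV}.

Each manifold is then a chain of pieces whose volumes, lengths, and resistances we know. Section \ref{finish.section} compares this chain with an interval or a circle, as in classical one-dimensional homogenization.

\section{Constants, walls, and pieces}\label{walls.section}

The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $n$. We say that a statement holds \textit{eventually} if, almost surely, it holds for all large $n$.

Let $(s_j)_{j\in\ZZ}$ be independent with law $\mu$. Set $w_0=1$ and $w_j=w_{j-1}s_j$ for all $j\in\ZZ$. We write $|g|$ for word length in the support of $\mu$, $d_{\mathcal C}$ for distance in the curve complex, and $\Disk$ for the disk set of the fixed handlebody.

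All three manifolds are built from $S\times[0,n]$. For $H_n$ we attach handlebodies with disk sets $\Disk$ at the bottom and $w_n\Disk$ at the top. For $T_n$ we glue $(x,0)$ to $(w_nx,n)$. For $Q_n$ we put the conformal structures $o$ at the bottom and $w_no$ at the top.

\subsection*{Walls}

Give $S$ the hyperbolic metric of $o$. An \textit{$L$--wall} in a hyperbolic $3$--manifold is an embedding $f$ of $S\times[-1,1]$ that is $L$--bilipschitz for the path metrics. We usually identify it with the surface $F=f(S\times\{0\})$, and call the full image its \textit{collar}. The wall is \textit{marked by} $g\in\Mod(S)$ if it is isotopic, preserving coorientation, to the level surface $x\mapsto(gx,t)$. We write $\av uF$ for the mean of $u\circ f$ over $S\times\{0\}$.

A \textit{piece} is a compact connected submanifold $W$ of a complete hyperbolic $3$--manifold without cusps, bounded by one wall or by two walls with disjoint collars. Let $V(W)$ be its volume, and let $\En_W(u)=\int_W|\nabla u|^2$. If $\partial W=F\cup F'$, let $D(W)$ be the distance in $W$ from $F$ to $F'$, and define the \textit{resistance} $R(W)$ by
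\[
R(W)^{-1}=\inf\{\En_W(u): u=0\text{ on }F,\ u=1\text{ on }F'\}.
\]

\begin{lemma}[Estimates on a piece]\label{piece}
There is a $C=C(L)$ with the following properties. Let $W$ be a piece of a manifold $M$, bounded by an $L$--wall $F$ and possibly a second $L$--wall $F'$. Write $V,D,R$ for $V(W),D(W),R(W)$, and let $u\in H^1(W)$. Then:
\begin{enumerate}
\item $\int_W(u-\av uF)^2\leq CV^2\En_W(u)$ and $(\av uF-\av u{F'})^2\leq CV\En_W(u)$.
\item $V,D,R\geq1/C$ and $D,R\leq CV$.
\item Every point of $W$ is within $CV+\log^+(1/\sys M)$ of $F$.
\item $|\av uF-\av u{F'}|\leq(\sqrt R+C)\sqrt{\En_W(u)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we follow \cite{Schoen,DR}. Points of a wall are centers of embedded balls of definite size, so the injectivity radius on a collar is bounded below in terms of $L$. Choose $\epsilon=\epsilon(L)$, smaller than the Margulis constant, so that collars lie in the $\epsilon$--thick part. The $\epsilon$--thin part of $W$ is a union of tubes. Its complement is connected because each tube has connected boundary. Let $W'$ be this complement together with all points within distance $1$ of the boundary of a tube.

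Cover $W'$ by the half-collars and by at most $CV$ embedded balls in $W$ of a fixed radius. We can arrange that the overlap is bounded, and that any two of these sets are joined by a chain in which consecutive sets meet in definite volume. Each set satisfies a uniform Poincar\'e inequality. By Cauchy--Schwarz along a chain, $\av u{F'}$ and the mean of $u$ on each set differ from $\av uF$ by at most $(CV\En_W(u))^{1/2}$. This gives the second inequality in (1), and the first with $W'$ as the domain of integration.

On a tube, multiply $u-\av uF$ by a Lipschitz cutoff that vanishes on the boundary and equals $1$ outside $W'$. The product $\phi$ satisfies $\int\phi^2\leq\int|\nabla\phi|^2$, since the bottom of the spectrum of $\mathbb H^3/\ZZ$ is $1$. Summing over the tubes completes (1).

The lower bounds in (2) come from a half-collar. The chain of balls gives $D\leq CV$, and (1) gives $R\leq CV$. A tube of radius $\rho$ about a geodesic of length $\ell$ has volume $\pi\ell\sinh^2\rho$, and (3) follows.

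For (4), let $h$ be harmonic on $W$, with $h=0$ on $F$ and $h=R$ on $F'$. Then $\En_W(h)=R$, and
\begin{equation}\label{green}
\int_W\nabla\phi\cdot\nabla h=\phi|_{F'}-\phi|_F
\end{equation}
whenever $\phi$ is constant on each wall. Taking $\phi=\min(h,s)$ shows that $h$ has energy $s$ on $\{h<s\}$ for $0\leq s\leq R$.

Let $A$ be the layer between $F$ and the surface $F^*$ halfway across the half-collar, and let $s$ be the minimum of $h$ on $F^*$. The function $\min(h,s)/s$ is $0$ on $F$, is $1$ on $F^*$, and has energy $1/s$. Hence $s\leq C$. Harnack's inequality and the maximum principle give $h\leq C$ on $A$, so $h$ has energy at most $C$ on $A$. The same holds on the corresponding layer at $F'$.

Interpolate across these two layers to change $u$ into a function $\phi$ that equals $\av uF$ on $F$ and $\av u{F'}$ on $F'$. The difference $\phi-u$ is supported in the layers and has energy at most $C\En_W(u)$. Now (4) follows from \eqref{green} and Cauchy--Schwarz.
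\end{proof}

Suppose that a third $L$--wall, whose collar is disjoint from the other two, separates $F$ from $F'$ and cuts $W$ into $W_1$ and $W_2$. Then, with the obvious notation, $V=V_1+V_2$ and
\begin{equation}\label{series}
\begin{aligned}
D_1+D_2&\leq D\leq D_1+D_2+C,\\
R_1+R_2&\leq R\leq(\sqrt{R_1}+C)^2+(\sqrt{R_2}+C)^2.
\end{aligned}
\end{equation}
The lower bound on $R$ comes from test functions that are constant on the middle wall. The upper bound comes from Lemma \ref{piece}(4) and Cauchy--Schwarz.

\subsection*{Volume}

The next estimate is a standard straightening argument; compare \cite{Brock}.

\begin{lemma}\label{volume}
There is a constant $C_0$, independent of $L$, with the following properties. A homotopy between $L$--walls marked by $g$ and $g'$ sweeps out signed volume at most $C_0|g^{-1}g'|+C(L)$ in absolute value. A handlebody with disk set $g\Disk$, bounded by an $L$--wall marked by $g'$, has volume at most $C_0|g^{-1}g'|+C(L)$.
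\end{lemma}

\begin{proof}
Fix a triangulation of $S$. Its images under $g$ and $g'$ extend to a triangulation of $S\times I$ with at most $C(|g^{-1}g'|+1)$ tetrahedra, obtained by stacking one triangulated product for each letter. In the second case, add a fixed triangulation of the handlebody. Now straighten. Each straight tetrahedron has bounded volume, and the geodesic homotopy from a wall to its straightening sweeps out volume at most $C(L)$.
\end{proof}

\section{The limit manifold}\label{limit.section}

Almost surely, $w_jo$ converges as $j\to\pm\infty$ to distinct, filling, uniquely ergodic laminations $\nu^\pm$ \cite{KM}. The Double Limit Theorem \cite{Thurston}, the continuity of end invariants \cite{BBCM}, and the Ending Lamination Theorem \cite{BCM} show that $\qf(w_io,w_jo)$ converges, as $i\to-\infty$ and $j\to\infty$, to the doubly degenerate manifold $N$ with ending laminations $\nu^\pm$. This manifold has no cusps, and the convergence is strong \cite{Canary}. Shifting the sequence $(s_j)$ by $j$ places changes only the marking of $N$, by $w_j$.

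This section proves the following.

\begin{theorem}[Linear growth along $N$]\label{growth}
There are positive constants $L_0$, $v$, $a$, and $r$ such that the following holds almost surely. There are times $0\leq j_0<j_1<\cdots$, with $j_k/k$ converging to a finite limit, and $L_0$--walls $F_k\subset N$ marked by $w_{j_k}$. Their collars are disjoint and ordered from bottom to top. The piece $W_{kl}$ between $F_k$ and $F_l$ satisfies
\[
\big(V(W_{kl}),\,D(W_{kl}),\,R(W_{kl})\big)=(j_l-j_k)\,(v,a,r)+o(l)
\]
as $l\to\infty$, uniformly in $0\leq k<l$.
\end{theorem}

\begin{proof}
Since $N\cong S\times\RR$, it contains a wall marked by the identity. So for some $L_0$ the event that it contains such an $(L_0/2)$--wall has positive probability. This wall persists, as an $L_0$--wall, in all marked manifolds close to $N$ in the strong topology. That topology is separable, so we may choose an $L_0$--wall measurably on this event. Applying the choice to every shift of $(s_j)$ gives a stationary set of times $j$, each with a wall marked by $w_j$.

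Fix a simple closed curve $\gamma$. The wall at time $j$ has bounded diameter and contains a loop of bounded length in the class $w_j\gamma$. These classes converge to $\nu^+$, so the walls exit the top end. Hence, for some $\Delta$, the following event has positive probability: there is a wall at time $0$, and its collar lies strictly below the collars at all times $j\geq\Delta$. The shift is aperiodic, so this event has a subevent $\mathcal G$ of positive probability whose return times are all at least $\Delta$. Let $j_k$ be the nonnegative times at which the shifted sequence lies in $\mathcal G$. The corresponding collars are disjoint and ordered.

The first return map to $\mathcal G$ is ergodic, and the return time is integrable by Kac's lemma. Thus $j_k/k$ converges. By \eqref{series}, the quantities $V$, $D$, and $R$ of $W_{kl}$ are superadditive processes over this map. By Lemmas \ref{piece} and \ref{volume} they lie between $c(l-k)$ and $C(j_l-j_k)$. Kingman's theorem \cite{Kingman} shows that $V(W_{0l})/j_l$, $D(W_{0l})/j_l$, and $R(W_{0l})/j_l$ converge to positive constants $v$, $a$, and $r$. Finally, \eqref{series} shows that each quantity for $W_{kl}$ is the difference of those for $W_{0l}$ and $W_{0k}$, up to an error $O(\sqrt l)$.
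\end{proof}

\subsubsection*{Linear progress}

We also need to know that the walk moves steadily through the curve complex.

\begin{theorem}[Lubotzky--Maher--Wu \cite{LMW}]\label{progress}
There are $c$ and $C$ such that $d_{\mathcal C}(\Disk,w_n\Disk)\geq cn$ with probability at least $1-Ce^{-cn}$. \qed
\end{theorem}

For a fixed curve $\gamma$, both $d_{\mathcal C}(\Disk,g\gamma)$ and $d_{\mathcal C}(\gamma,g\gamma)$ are at least $d_{\mathcal C}(\Disk,g\Disk)-C$. By Borel--Cantelli, for each $\epsilon>0$ we eventually have
\begin{equation}\label{linear}
d_{\mathcal C}(w_i\gamma,w_j\gamma)\geq c|i-j|\quad\text{whenever }0\leq i\leq n,\ j\in\ZZ,\text{ and }|i-j|\geq\epsilon n.
\end{equation}

\section{Geometric inflexibility}\label{inflex.section}

We now compare $Q_n$ with $N$.

\begin{theorem}[The middle of $Q_n$ embeds in $N$]\label{embed}
Given $L$ and $\epsilon>0$, there is a $c>0$ such that the following holds eventually. Let $F^\pm$ be $L$--walls in $Q_n$ with disjoint collars, marked by $w_{t^\pm}$, where $\epsilon n\leq t^\pm\leq(1-\epsilon)n$. Then the piece between them, together with their collars, admits a $(1+e^{-cn})$--bilipschitz embedding in $N$ that preserves marking and orientation.
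\end{theorem}

The proof uses three known estimates. The \textit{strain field} $\eta_t$ of a family of metrics $g_t$ is defined by $\partial_tg_t=2g_t(\eta_t\,\cdot,\cdot)$. The \textit{depth} of a point is its distance from the complement of the convex core. The first estimate combines \cite{Reimann} with Lemma 5.2 and Theorem 3.6 of \cite{BB11}, as in Section 4 of \cite{BKM}.

\begin{theorem}[Reimann, Brock--Bromberg]\label{inflex}
Let $X_t$ and $Y_t$ be smooth paths in Teichm\"uller space with bounded speed. There is a smooth family of metrics $g_t$ on $S\times\RR$, realizing $\qf(X_t,Y_t)$, whose strain fields are harmonic and satisfy
\[
\int_{\{\mathrm{depth}\,\geq\,\rho\}}\|\eta_t\|^2\leq Ce^{-c\rho}.
\]
The constants depend only on $S$ and the bound on the speed. \qed
\end{theorem}

Lift $\eta_t$ to $\mathbb H^3$. Elliptic estimates bound $\|\eta_t(x)\|^2$ by a constant times its integral over the unit ball about $x$. If $\ell\leq1$ is a lower bound for the systole, this ball covers each point of its image at most $C\ell^{-3}$ times. Thus
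\begin{equation}\label{pointwise}
\|\eta_t(x)\|\leq C\ell^{-3/2}e^{-c\,\mathrm{depth}(x)}
\end{equation}
at every point of depth at least $1$, whether thick or thin.

\begin{theorem}[Brock--Bromberg, Section 7 of \cite{BB11}]\label{depth}
Given $L$, there are $c$ and $C$ such that the following holds. If $\alpha$ and $\beta$ are loops of length at most $L$ in a quasifuchsian manifold, homotopic to essential simple closed curves on $S$, then the distance between them is at least $c\,d_{\mathcal C}(\alpha,\beta)-C$. \qed
\end{theorem}

\begin{theorem}[Minsky \cite{Minsky}]\label{short}
If $X$ and $Y$ are within a bounded distance of $go$ and $g'o$, then $\sys(\qf(X,Y))\geq c\,(1+|g^{-1}g'|)^{-2}$.
\end{theorem}

\begin{proof}[Remark on the proof]
A sufficiently short primitive geodesic is homotopic to a simple closed curve. By the Short Curve Theorem of \cite{Minsky}, its length is at least $c/|\omega|^2$, where $\omega$ is its meridian coefficient in the model manifold. Section 9 of \cite{Minsky} bounds $|\omega|$ by a sum of subsurface projection distances between $X$ and $Y$. By the distance formula of \cite{MM}, that sum is at most $C(1+|g^{-1}g'|)$.
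\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Let $W$ be the union of the piece and the collars. Choose smooth paths $X_t$ and $Y_t$ of bounded speed, for $t\geq0$, with
\[
X_q=w_{-q}o\quad\text{and}\quad Y_q=w_{n+q}o\qquad(q=0,1,2,\dots).
\]
Let $g_t$ be given by Theorem \ref{inflex}, so that $g_0$ is the metric of $Q_n$. Consider a time $t$ at which $g_t$ is $2$--bilipschitz to $g_0$ on $W$, and put $q=\lfloor t\rfloor$.

The two components of the boundary of the convex core are uniformly bilipschitz to $X_t$ and $Y_t$ \cite{EM}. So they have bounded diameter, have systole bounded below, and contain loops of bounded length in the classes $w_{-q}\gamma$ and $w_{n+q}\gamma$. The collars of $F^\pm$ have bounded diameter and contain loops of bounded length in the classes $w_{t^\pm}\gamma$. By \eqref{linear} and Theorem \ref{depth}, the collars are at distance at least $c(n+q)$ from the boundary of the core, once $n$ is large.

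The collars lie inside the core. Otherwise the nearest point retraction would take one of these loops to a very short essential loop in its boundary. The complementary components of the core are unbounded and miss $\partial W$, so they miss $W$. Hence every point of $W$ has depth at least $c(n+q)$. By \eqref{pointwise} and Theorem \ref{short},
\[
\|\eta_t\|\leq C(n+q)^3e^{-c(n+q)}\quad\text{on }W.
\]

The logarithm of the length of a tangent vector changes at rate at most $\|\eta_t\|$. After decreasing $c$, the sum of the last bound over all $q\geq0$ is less than $\frac14e^{-cn}$ for large $n$. So the $2$--bilipschitz condition never fails, and every $g_t$ is in fact $(1+\frac12e^{-cn})$--bilipschitz to $g_0$ on $W$.

For fixed $n$, the manifolds $\qf(X_q,Y_q)$ converge strongly to $N$ as $q\to\infty$. The sets $(W,g_q)$ have bounded diameter and contain a $2L$--wall with a fixed marking, so they stay a bounded distance from the base points. For large $q$, the approximating maps carry them into $N$ with distortion as small as we like.
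\end{proof}

\section{Proxy manifolds}\label{proxy.section}

Our goal is to find the pieces of $N$ inside the closed manifolds. Fix an integer $m\geq10$, and put $J=1+1/m$.

\begin{proposition}[A chain of walls]\label{chain}
Eventually, each $M\in\{H_n,T_n,Q_n\}$ has the following properties.
\begin{enumerate}
\item There are $2L_0$--walls $G_1,\dots,G_{m-1}$ in $M$ with disjoint collars, in this order. The wall $G_i$ is marked by $w_{j_{k(i)}}$, where $j_{k(i)}=in/m+o(n)$, and the piece between $G_i$ and $G_{i+1}$ is $J^3$--bilipschitz to $W_{k(i)\,k(i+1)}\subset N$.
\item $\sys(M)\geq e^{-Cn/m}$, with $C$ independent of $m$.
\end{enumerate}
\end{proposition}

\subsubsection*{Blocks}

Fix a pants decomposition $P$ of $S$. A \textit{block} is a geometrically finite structure on one of the following manifolds, in which the indicated curves are parabolic.
\begin{enumerate}
\item The product $S\times I$, with $gP$ on the bottom and $g'P$ on the top, where $gP$ and $g'P$ share no curve.
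\item A handlebody with $gP$ on its boundary, where $gP$ is at distance at least $3$ from the disk set.
\item The product $S\times I$, with $gP$ on one side and a given conformal boundary on the other.
\end{enumerate}
These structures exist by Thurston's hyperbolization theorem, and are unique. We remove the funnels facing the thrice-punctured spheres, leaving totally geodesic boundary. Since thrice-punctured spheres are rigid, blocks glue along them isometrically. Each rank two cusp of the result has a cross-section made of two annuli, one from each adjacent block.

The following theorem comes from the cone-manifold theory of Hodgson--Kerckhoff \cite{HK} and Bromberg \cite{Bromberg}, and the Drilling Theorem of Brock--Bromberg \cite{BB04}; see the Filling Theorem of \cite{Magid}. For a slope on a cusp torus, let $\sigma$ be its squared length divided by the area of the torus.

\begin{theorem}[Filling]\label{filling}
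Given $J>1$, a small $\epsilon_0>0$, and $p$, there is a $\Lambda$ such that the following holds. Let $\widehat M$ be geometrically finite with at most $p$ cusps, all of rank two, and choose on each a slope with $\sigma\geq\Lambda$. Then the Dehn filling $M$ is hyperbolic and geometrically finite, with the same conformal boundary. Each core is a geodesic whose length is within a factor $2$ of $2\pi/\sigma$. The inclusion is isotopic to a $J$--bilipschitz diffeomorphism between the complements of the $\epsilon_0$--thin parts about the cusps and about the cores. \qed
\end{theorem}

Fix $z\in\Mod(S)$, a product of an even number of generators, such that $P$ and $zP$ share no curve. Let $B$ be the block with $P$ on the bottom and $zP$ on the top, and fix a wall in its interior marked by the identity. Choose $\epsilon_0$ so small that the collar of this wall, and the collar of every $L_0$--wall, lies in the $10\epsilon_0$--thick part. Let $\Lambda$ be given by Theorem \ref{filling} with $p=4|P|$. Call a slope \textit{long} if $\sigma\geq\Lambda$.

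\subsubsection*{Special intervals}

For $\ee\in\ZZ^P$, let $\tau^{\ee}$ be the multitwist about $P$ with exponents $\ee$. Fix an integer $K\geq100|P|(\Lambda+1)$, and let $\mathcal K=\{2,4,\dots,2K\}^P$. For $\ee,\ee'\in\mathcal K$, the element $\tau^{\ee}z\tau^{\ee'}$ is a word of even length. Padding with cancelling pairs, we find a $b$ such that every one of these elements is a product of exactly $b$ generators.

The law of $w_b$ therefore dominates a positive multiple of the law of $\tau^{\ee}z\tau^{\ee'}$, with $\ee$ and $\ee'$ independent and uniform in $\mathcal K$. So we may enlarge the probability space as follows. The intervals $[t,t+b]$, for $t\in b\ZZ$, are independent, and each is \textit{special} with a fixed positive probability. Given that it is special,
\[
w_t^{-1}w_{t+b}=\tau^{\ee}z\tau^{\ee'}
\]
with independent uniform exponents $\ee,\ee'\in\mathcal K$.

For some $\kappa>0$, each of the windows
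\[
I^-=\Big[\frac n{4m},\frac n{2m}\Big]\quad\text{and}\quad I^+=\Big[n-\frac n{2m},\,n-\frac n{4m}\Big]
\]
contains at least $\lceil\kappa n\rceil$ special intervals, except with exponentially small probability. For $1\leq s\leq\lceil\kappa n\rceil$, pair the $s$th special interval of $I^-$ with the $s$th of $I^+$.

Given a pair starting at times $t^-$ and $t^+$, let $\widehat M$ be obtained from $M$ by removing the four multicurves
\[
w_tP\times\{t\},\qquad t=t^-,\ t^-+b,\ t^+,\ t^++b.
\]
We call the first and last \textit{outer}, and the other two \textit{inner}. Apply Theorem \ref{progress} and Borel--Cantelli to the subwords between these times, including the word $w_{t^++b}^{-1}w_nw_{t^-}$ that wraps around $T_n$. Eventually, for every pair, $\widehat M$ is a union of blocks. It consists of two copies of $B$, a \textit{middle block} between them, and one or two \textit{outer blocks}. The copies of $B$, the middle block, and the inner cusps with their filling slopes are the same for $H_n$, $T_n$, and $Q_n$.

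\begin{lemma}[Long slopes]\label{slopes}
Eventually there is a pair for which all the filling slopes of $\widehat H_n$, $\widehat T_n$, and $\widehat Q_n$ are long.
\end{lemma}

\begin{proof}
Each of the four multicurves lies between a copy of $B$ and one other block, and has its own vector of exponents: $\ee$ at the start of a special interval and $\ee'$ at its end. Changing these exponents does not change the hyperbolic manifold $\widehat M$. It changes the filling slope at each curve by a multiple of that curve. So the slope at a curve with exponent $e$ has
\[
\sigma=\frac{|\zeta\pm e|^2}{\operatorname{Im}\zeta}\geq2\,|\operatorname{Re}\zeta\pm e|,
\]
where the cusp shape $\zeta$ is determined by $z$ and the subword that defines the other block. At most $\Lambda+1$ values of $e$ give a slope that is not long. Given that subword, some slope on the multicurve fails to be long with probability at most $1/100$.

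There are eight conditions to check: two for the inner multicurves, and two for the outer multicurves in each of three manifolds. Fix one of them, and suppose that its multicurve lies in the window $I$. Condition on the positions of the special intervals, and on the increments of the walk outside the special intervals of $I$.

If the multicurve is at the start of its special interval, the relevant subword involves only earlier special intervals of $I$. Reveal the exponents in $I$ in increasing order of time. If it is at the end, the subword involves only later ones, and we reveal them in decreasing order. In either case, the condition fails for each successive pair with conditional probability at most $1/100$. By Azuma's inequality it fails for at most a tenth of the pairs, except with exponentially small probability. So some pair satisfies all eight conditions, and Borel--Cantelli finishes the proof.
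\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
Fix a pair given by Lemma \ref{slopes}. Theorem \ref{filling} applies to each $\widehat M$, and by the rigidity theorems of Mostow and Marden it returns the hyperbolic structure of $M$.

The walls in the two copies of $B$ give walls $F^\pm$ in $M$. Since $\mathcal K$ is finite, we may reparametrize them as $L$--walls marked by $w_{t^\pm}$, with $L$ independent of $n$. Let $U_M$ be the piece between them that contains the inner tubes, that is, the $\epsilon_0$--Margulis tubes about the inner cores. Outside the inner tubes, $U_M$ is $J^2$--bilipschitz to $U_{Q_n}$. The inner slopes agree, so this map extends to a homeomorphism that respects markings.

By Theorem \ref{embed}, we may eventually regard $U_{Q_n}$ as a subset of $N$, at the cost of one more factor of $J$. We next locate it among the walls $F_k$.

The gaps between the times $j_k\leq n$ are $o(n)$. By Lemma \ref{volume}, the signed volume between $F^-$ and the wall $F_k$ nearest to it in time is $o(n)$. By Theorem \ref{growth}, the signed volume from $F^-$ up to any $F_k$ with $j_k\leq n$ is then $v(j_k-t^-)+o(n)$. This is positive when $j_k=3n/(4m)+o(n)$, so some point of $F^-$ lies below that wall.

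Between that wall and the walls at times $n/m+o(n)$ there are linearly many disjoint collars. Now $F^-$ has bounded diameter. The inner tubes adjacent to its copy of $B$ are at bounded distance from it, are connected, and miss all the collars by the choice of $\epsilon_0$. So $F^-$ and these tubes lie below the collars at times $n/m+o(n)$. The same argument applies at the top.

Choose $k(i)$ with $j_{k(i)}=in/m+o(n)$. The region from $F_{k(1)}$ to $F_{k(m-1)}$, with its collars, lies in $U_{Q_n}$ and misses the inner tubes. Carrying it to $M$ proves (1).

For $Q_n$, part (2) follows from Theorem \ref{short}. Let $M$ be $H_n$ or $T_n$. For each outer block of $\widehat M$ we build an auxiliary manifold. Take the block and the adjacent copies of $B$, and glue to each free side a fixed block of the third kind. Fill the cusps adjacent to the outer block along their slopes in $M$. Fill the new cusps along long slopes with exponents in $\mathcal K$; these exist by the count in Lemma \ref{slopes}.

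The result is a Schottky or quasifuchsian manifold. For large $n$, its conformal boundary is within Teichm\"uller distance $Cn/m$ of that of a fixed Schottky or Fuchsian manifold, after a change of marking. A quasiconformal conjugacy distorts translation lengths by at most its dilatation, so the systole of the auxiliary manifold is at least $e^{-Cn/m}$.

Every block of $\widehat M$, and every cusp of $\widehat M$ with its slope, also occurs in the construction of $Q_n$ or of an auxiliary manifold. By Theorem \ref{filling}, each core in $M$ has length comparable to that of a core in one of these manifolds. Any other sufficiently short geodesic in $M$ gives a geodesic in $\widehat M$ that is at most $J$ times as long. Such a geodesic cannot meet a totally geodesic thrice-punctured sphere, so it lies in a block. It therefore gives a comparably short geodesic in $Q_n$ or in an auxiliary manifold. This proves (2).
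\end{proof}

\section{Finishing the proof}\label{finish.section}

Fix a sample path for which Theorem \ref{growth} holds and Proposition \ref{chain} holds for every $m$. Let $m=m(n)$ tend to infinity slowly. The pieces $W_i$ between $G_i$ and $G_{i+1}$ then satisfy
\begin{equation}\label{sizes}
\big(V(W_i),\,D(W_i),\,R(W_i)\big)=\frac nm\big((v,a,r)+o(1)\big),
\end{equation}
uniformly in $i$. The rest of $H_n$ consists of two handlebodies, and the rest of $T_n$ is one product. These \textit{end pieces} have volume $O(n/m)$ by Lemma \ref{volume}. In particular the total volume is $vn+o(n)$, so $v$ is Viaggi's constant.

\subsubsection*{Diameter}

By Lemma \ref{piece}(3) and Proposition \ref{chain}(2), every point of $H_n$ or $T_n$ is within $O(n/m)$ of a wall $G_i$. The walls have bounded diameter, so \eqref{sizes} gives
\[
d(G_i,G_j)=an\,\frac{|i-j|}m+o(n)\quad\text{in }H_n.
\]
In $T_n$ a path may also go the other way, through the end piece, and
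\[
d(G_i,G_j)=an\,\min\Big(\frac{|i-j|}m,\ 1-\frac{|i-j|}m\Big)+o(n).
\]
Part (1) of Theorem \ref{main} follows.

\subsubsection*{Eigenvalues}

Let $\mathcal H$ be $H^1[0,1]$ if $M=H_n$, and its subspace of functions with $\phi(0)=\phi(1)$ if $M=T_n$. Let $\theta_0\leq\theta_1\leq\cdots$ be the eigenvalues of the form $\int\phi'^2$ on $\mathcal H$. In the first case $\theta_k=\pi^2k^2$, and in the second $\theta_{2k-1}=\theta_{2k}=4\pi^2k^2$. We must show that
\[
vr\,n^2\lambda_k(M)\to\theta_k.
\]

For the upper bound, let $\phi\in\mathcal H$ be smooth, and constant near $0$ and near $1$. Such functions are dense in $\mathcal H$. Let $u$ equal $\phi(i/m)$ on $G_i$, be harmonic on each $W_i$, and be constant on the end pieces. By \eqref{sizes} and the maximum principle,
\[
\frac1{vn}\int_Mu^2\to\int_0^1\phi^2\qquad\text{and}\qquad rn\,\En_M(u)\to\int_0^1\phi'^2.
\]
The function $u$ depends linearly on $\phi$. The min-max principle now gives $\limsup vr\,n^2\lambda_k\leq\theta_k$.

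For the lower bound, let $u$ lie in the span of the first $k+1$ eigenfunctions, with $\int_Mu^2=vn$. Then $\En_M(u)\leq vn\lambda_k=O(1/n)$. Let $\phi_u\in\mathcal H$ be the piecewise linear function with $\phi_u(i/m)=\av u{G_i}$. Near the endpoints we take it constant for $H_n$, and for $T_n$ we interpolate linearly from $1-1/m$ around to $1/m$. Lemma \ref{piece}(4) and \eqref{sizes} give
\begin{equation}\label{energy}
\int_{1/m}^{1-1/m}\phi_u'^2\leq(1+o(1))\,rn\,\En_M(u)\leq(1+o(1))\,vr\,n^2\lambda_k.
\end{equation}
By Lemma \ref{piece}(1), the integral of $\phi_u'^2$ over the remaining intervals is $O(1)$.

Replace $u$ on each piece by its mean over a boundary wall. By Lemma \ref{piece}(1), this changes $u$ by a function of squared norm $O((n/m)^2\En_M(u))=o(n)$. It follows that $\phi_u$ is bounded in $H^1$, hence uniformly bounded, and then that $\int_0^1\phi_u^2\to1$.

Pass to a subsequence that realizes $\liminf n^2\lambda_k$. Passing to a further subsequence, the images of an orthonormal basis under the linear map $u\mapsto\phi_u$ converge uniformly, and weakly in $\mathcal H$. The limits span a subspace of $\mathcal H$ of dimension $k+1$. Apply weak lower semicontinuity to \eqref{energy} on compact subintervals of $(0,1)$. Every $\phi$ in this subspace then satisfies
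\[
\int_0^1\phi'^2\leq\big(\liminf vr\,n^2\lambda_k\big)\int_0^1\phi^2.
\]
Hence $\theta_k\leq\liminf vr\,n^2\lambda_k$, which proves part (2).

\subsubsection*{Hausdorff dimension}

Let $\lambda_0(Q_n)$ be the bottom of the spectrum of $Q_n$. We repeat the argument with $\mathcal H=H^1_0[0,1]$, whose lowest eigenvalue is $\pi^2$. The upper bound is unchanged.

For the lower bound, take a compactly supported $u$ with $\int u^2=vn$ whose Rayleigh quotient is at most $(1+1/n)\lambda_0(Q_n)$. Outside the $1$--neighborhood of the convex core, each end of $Q_n$ is uniformly bilipschitz to $S\times[0,\infty)$ with the metric $dt^2+e^{2t}g_o$, where $g_o$ is the hyperbolic metric of $o$ \cite{EM}. The markings are $1$ at the bottom and $w_n$ at the top. So the ends contain uniform walls $G_0$ and $G_m$ with these markings.

Integration by parts in $t$ bounds $\int u^2$ over the ends, as well as $\av u{G_0}^2$ and $\av u{G_m}^2$, by $C\En(u)$. The piece between $G_0$ and $G_1$, and the piece between $G_{m-1}$ and $G_m$, have volume $O(n/m)$ by Lemma \ref{volume}. By Lemma \ref{piece}(1), the integral of $u^2$ outside $\bigcup W_i$ is $o(n)$, and $\av u{G_1}^2$ and $\av u{G_{m-1}}^2$ are $O(1/m)$. Thus $\phi_u$, extended linearly to vanish at $0$ and $1$, is bounded in $H^1_0$. The previous argument now gives
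\[
vr\,n^2\lambda_0(Q_n)\to\pi^2.
\]
Since $\delta_n\geq1$, we have $\lambda_0(Q_n)=\delta_n(2-\delta_n)$ \cite{Sullivan}. Part (3) follows, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
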